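\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Solutions with peaks for the coagulation equation with kernels of homogeneity one: resolution into $N$-waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that peaks form in Smoluchowski's coagulation equation, without fragmentation, for kernels of homogeneity one supported near the diagonal. The initial datum is any measure of finite mass which avoids a log-periodic set as thin as the support of the kernel. No smallness is required. For large times the solution resolves into finitely many geometric sequences of Dirac masses, each modulated by an $N$-wave. The conclusion also holds on an open set of data with no restriction on the support, and for narrow kernels every datum is close to this set. For data in a single band we show that the positions of the peaks converge to a profile, and that the possible profiles are dense.
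\end{abstract}

\section{Introduction}\label{sect:intro}

This paper describes the long-time behaviour of solutions to Smoluchowski's equation
\begin{equation}\label{eq:coag}
\partial_t f(t,\xi)=\frac12\int_0^\xi K(\xi-\eta,\eta)f(t,\xi-\eta)f(t,\eta)\de\eta-f(t,\xi)\int_0^\infty K(\xi,\eta)f(t,\eta)\de\eta .
\end{equation}
The kernel $K$ is homogeneous of degree one, with $K(1,1)=1$. It allows two clusters to merge only if $2^{-\e}<\xi/\eta<2^{\e}$, where $0<\e<1$.

Homogeneity one is the borderline between coarsening and gelation. For the additive kernel the large-time behaviour is self-similar and completely understood \cite{MP04}. For kernels which favour clusters of comparable size, Herrmann, Niethammer and Vel\'azquez \cite{HNV} argued formally that the distribution of mass over $\log\xi$ follows the inviscid Burgers equation, and hence approaches an $N$-wave. They obtained this limit for the lattice system associated with the diagonal kernel (see also \cite{BK12}, and \cite{LNV} for the diagonal kernel of lower homogeneity). For kernels close to the diagonal one, however, their linear analysis and simulations indicated that the Burgers picture is unstable and that solutions develop peaks.

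Bonacini, Niethammer and Vel\'azquez \cite{BNV1,BNV2} proved concentration in peaks for a related model, in which clusters also split into equal halves. Fragmentation confines the mass and creates stationary solutions carried by the sets $\{2^{n+\rho}\}_{n\in\Z}$. They showed that data which are supported near such a set, and close to a stationary solution, converge to one of these solutions. The corresponding problem for \eqref{eq:coag} is given in \cite{BNV2} as a motivation and is left open. For \eqref{eq:coag} there is no stationary state of finite mass to linearize about, and the mass spreads over an unbounded number of octaves.

We treat this problem for large data. Let $u(t)$ be the distribution of mass in the variable $x=\log_2\xi$, and let $M$ be the total mass. Suppose that $u(0)$ does not charge some set $(\theta-\e,\theta)+\Z$, which we call a \emph{gap}. Our main result (Theorem~\ref{thm:main}) provides finitely many masses $M_1\ge\dots\ge M_J>0$, with sum $M$, such that
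\begin{equation}\label{intro1}
u(t)\approx\sum_{j=1}^J\ \sum_{1\le n\le 2\sqrt{M_jt}}\frac{n}{2t}\,\delta_{x_{j,n}(t)}\qquad\text{as }t\to\infty,
\end{equation}
where $x_{j,n}(t)$ lies in the $n$-th octave. The approximation holds without any rescaling of $x$, so it resolves the individual peaks. The mass in an octave is quantized in units of $n/2t$. The envelope is a sum of $N$-waves, which in general differs from the Burgers prediction (Remark~\ref{rm:burgers}).

Two further results complete the picture. First, the gap need not be present initially. If $\e\le1/3$, every datum lies within distance $2\e M$ of an open set of data, with no restriction on the support, for which \eqref{intro1} holds (Theorem~\ref{thm:open}). Secondly, the peaks need not align to a common shift $\rho$, as they do in \cite{BNV2}. For data in a single band the shift converges to a function of $x/\sqrt t$, and every function with values in the band can be approximated in this way (Theorem~\ref{thm:profile}).

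The proof has two ingredients. Within an octave, coagulation averages the positions of the two partners, so a variance decreases. Variance decay drives the local analysis of \cite{BNV2}, and it is the standard tool for bounded confidence models of opinion formation \cite{BKR,GGL}. It says nothing about the masses of the peaks, and it does not let one follow a peak from one octave to the next, since sequences of peaks can bend, merge or end. The second ingredient avoids following them. We order the peaks in each octave by mass, and show that the $j$-th largest masses solve the lattice Burgers equation up to an error which is summable over all octaves and all times.

Our results do not cover strictly positive kernels, such as those simulated in \cite{HNV}. We also do not know whether there are exceptional data of finite mass for which no peaks form.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sect:setting} contains the assumptions and the results. Section~\ref{sect:strategy} explains the strategy and proves the estimates on a single octave. Section~\ref{sect:lattice} states what we need about the lattice equation, with the proof deferred to Appendix~\ref{sect:appendix}. The three theorems are proved in Sections~\ref{sect:proof}, \ref{sect:open} and~\ref{sect:profile}.

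\section{Setting and main results}\label{sect:setting}

\subsection{Assumptions on the kernel}
We take the homogeneous version of the kernels in \cite{BNV2}:
\begin{equation}\label{kernel1}
K(\xi,\eta)=\frac{\xi+\eta}{2}\,Q\Bigl(\frac{\eta-\xi}{\xi+\eta}\Bigr),
\end{equation}
where $Q$ is continuous, even and nonnegative, and $Q(s)=1+O(s^2)$ as $s\to0$. We assume that, for some $\e\in(0,1)$,
\begin{equation}\label{kernel2}
K(\xi,\eta)>0\quad\Longleftrightarrow\quad 2^{-\e}<\xi/\eta<2^{\e}.
\end{equation}

\subsection{Logarithmic variables}
Let $u(t)$ be the image of the measure $\xi f(t,\xi)\de\xi$ under $x=\log_2\xi$, and set
\[
\kappa(s):=K(2^s,1),\qquad x\oplus y:=\log_2(2^x+2^y).
\]
We say that $x$ and $y$ \emph{interact} if $|x-y|<\e$, that is, if $\kappa(x-y)>0$. For $|s|\le1$,
\begin{equation}\label{kappa}
\kappa(-s)=2^{-s}\kappa(s)\le2\kappa(s),\qquad|\kappa(s)-1|\le C|s|,\qquad|\kappa(s)+\kappa(-s)-2|\le Cs^2 .
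\end{equation}
The point $(x\oplus y)-1$ lies between $x$ and $y$. Since $\ln\cosh s\le s^2/2$, it satisfies
\begin{equation}\label{midpoint}
\Bigl|(x\oplus y)-1-\frac{x+y}2\Bigr|\le\frac{\ln2}{8}(x-y)^2 .
\end{equation}

\subsection{Weak formulation and well-posedness}
We write $\la v,\vphi\ra=\int\vphi\de v$. The total variation norm is denoted by $\|v\|$, and
\[
\|v\|_*:=\sup\bigl\{\la v,\vphi\ra:\ |\vphi|\le1,\ \mathrm{Lip}\,\vphi\le1\bigr\}.
\]
For a finite measure $v$ define the measures $\cP[v]$ and $\cL[v]$ by
\begin{align*}
\la\cP[v],\vphi\ra&:=\iint\kappa(x-y)\,\vphi\bigl((x\oplus y)-1\bigr)\,v(\mathrm dx)v(\mathrm dy),\\
\la\cL[v],\vphi\ra&:=\iint\kappa(x-y)\,\vphi(x)\,v(\mathrm dx)v(\mathrm dy).
\end{align*}
If $\tau$ denotes translation by $+1$, equation \eqref{eq:coag} becomes
\begin{equation}\label{eq:u}
\partial_tu=\tau\cP[u]-\cL[u].
\end{equation}
Its symmetric form, with $\xi=2^x$ and $\eta=2^y$, is
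\begin{equation}\label{eq:sym}
\ddt\la u,\vphi\ra=\frac12\iint2^{-x}\kappa(x-y)\bigl[(\xi+\eta)\vphi(x\oplus y)-\xi\vphi(x)-\eta\vphi(y)\bigr]u(\mathrm dx)u(\mathrm dy).
\end{equation}
In terms of the collision rate $R(t,x):=\int\kappa(x-y)\,u(t,\mathrm dy)$, it can also be written as
\begin{equation}\label{duhamel}
u(s)=e^{-\int_t^sR}\,u(t)+\int_t^se^{-\int_{t'}^sR}\,\tau\cP[u(t')]\de t'\qquad(s\ge t).
\end{equation}

The right-hand side of \eqref{eq:u} is a bounded quadratic map in the total variation norm. Picard iteration in \eqref{duhamel} preserves positivity, and the total mass is conserved. Hence every finite measure $u_0\ge0$ generates a unique global nonnegative solution, of class $C^1$ in this norm. Every bounded Borel function is a test function.

We call a locally bounded Borel function $\vphi\ge0$ \emph{admissible} if $\la u_0,\vphi\ra<\infty$ and $\vphi(x\oplus y)\le C(\vphi(x)+\vphi(y))$ for interacting $x,y$. Gr\"onwall's lemma, applied to the truncations of $\vphi$, shows that $\la u(t),\vphi\ra$ is then locally bounded. By dominated convergence, admissible functions are also test functions in the time-integrated equation.

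\subsection{Peak solutions}
The measure $\sum_na_n(t)\delta_{n+\rho}$ solves \eqref{eq:u} exactly when
\begin{equation}\label{eq:lattice}
a_n'=a_{n-1}^2-a_n^2,\qquad n\in\Z .
\end{equation}
This is an upwind discretization of $\partial_ta+\partial_x(a^2)=0$. The $N$-wave of mass $M$ for the latter equation is
\[
N_M(t,x):=\frac{x}{2t}\,\mathbf 1_{\{0\le x\le2\sqrt{Mt}\}} .
\]
A sum of peak solutions is again a solution if the shifts $\rho$ have mutual distances at least $\e$ in $\R/\Z$.

\subsection{Main results}
A \emph{gap} is a set $\Gamma=(\theta-\e,\theta)+\Z$ with $\theta\in[0,1)$.

\begin{theorem}[Resolution into peaks]\label{thm:main}
Let $u$ be a solution with mass $M\in(0,\infty)$. Assume that $u_0(\Gamma)=0$ for some gap $\Gamma$ or, more generally, that
\begin{equation}\label{hyp}
\int_0^\infty E(t)\de t<\infty,\qquad\text{where }E(t):=\int_\Gamma R(t,x)\,u(t,\mathrm dx).
\end{equation}
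Then there are $J\le1/\e$, masses $M_1\ge\dots\ge M_J>0$ with sum $M$, and finite sets $X_n(t)\subset[\theta+n,\theta+n+1-\e]$, $n\ge1$, with the following properties. The points of $X_n(t)$ have mutual distances at least $\e$, their number is $\#\{j:n\le2\sqrt{M_jt}\}$, and as $t\to\infty$:
\begin{itemize}
\item[(i)] $\displaystyle\Bigl\|u(t)-\sum_{n\ge1}\frac n{2t}\sum_{x\in X_n(t)}\delta_x\Bigr\|_*\to0$;
\item[(ii)] $\|\tau u(t)-u(t)\|_*\to0$;
\item[(iii)] the image of $u(t)$ under $x\mapsto(x/\sqrt t,\ x\bmod1)$ converges narrowly to a measure on $\R\times\R/\Z$, whose first marginal is $\sum_jN_{M_j}(1,z)\de z$.
\end{itemize}
\end{theorem}

Statement (ii) says that peaks in neighbouring octaves differ in size by a factor which tends to two. Every list of $J\le1/\e$ masses occurs, for instance for $u_0=\sum_jM_j\delta_{j/J}$.

\begin{remark}\label{rm:burgers}
The formal limit of \cite{HNV} reads, in our variables, $\partial_tu+c_K\partial_x(u^2)=0$ with $c_K=\int\kappa(s)\log_2(1+2^{-s})\de s$. It predicts the envelope $z/(2c_K)$ on $[0,2\sqrt{c_KM}]$. By (i), no solution covered by the theorem converges strongly to this wave. By (iii), even weak convergence fails unless $1/c_K$ equals the integer $J$ and all the $M_j$ coincide.
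\end{remark}

\begin{theorem}[Data without a gap]\label{thm:open}
Let $\e\le1/3$. There is $\alpha>0$, depending only on $K$, with the following property. For every measure $u_*\ge0$ of mass $M\in(0,\infty)$ there are $\bar u_0\ge0$ and $\delta>0$ such that $\|\bar u_0-u_*\|\le2\e M$, and such that every solution whose initial datum satisfies
\begin{equation}\label{nbhd}
\int_\R2^{\alpha|x|}\,|u_0-\bar u_0|(\mathrm dx)<\delta
\end{equation}
obeys \eqref{hyp}, and hence the conclusions of Theorem~\ref{thm:main}. If $u_*$ has a density, the set \eqref{nbhd} contains data with a smooth and strictly positive density.
\end{theorem}

\begin{theorem}[Positions of the peaks]\label{thm:profile}
Let $0<\ell<\e$ and $\ell\le1-\e$, and let $u_0$ have mass $M\in(0,\infty)$ and be carried by $[0,\ell]+\Z$. Then $J=1$, and one can take $X_n(t)=\{n+\rho_n(t)\}$ for $n\le2\sqrt{Mt}$, with $\rho_n(t)\in[0,\ell]$, in such a way that the functions $z\mapsto\rho_{\lceil z\sqrt t\rceil}(t)$ converge in $L^1(0,2\sqrt M)$ to a profile $\rho$. As $u_0$ ranges over these data, the profiles form a dense subset of $L^1((0,2\sqrt M);[0,\ell])$.
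\end{theorem}

In this case an observer at $x=z\sqrt t$ sees the peaks pass periodically in $\sqrt t$, with a phase $\rho(z)$ which depends on the initial datum.

\section{Strategy of the proof and auxiliary results}\label{sect:strategy}

In this section and in Section~\ref{sect:proof} we take $\theta=0$, as we may by translation invariance. We put $I:=[0,1-\e]$ and define measures $u_n(t)$ on $I$ by $u_n(t)(A):=u(t)(n+A)$. The constants $c,C>0$ depend only on $K$ and $M$ unless stated otherwise.

The basic quantity is the dissipation
\[
D[v]:=\iint\kappa(x-y)(x-y)^2\,v(\mathrm dx)v(\mathrm dy),\qquad D_n(t):=D[u_n(t)],\qquad D(t):=\sum_nD_n(t).
\]
We first show that $D$ is integrable in time. We then define the mass $S^k$ of the $k$ heaviest peaks in an octave by a maximization. These peaks also carry the largest fluxes, so $S^k$ satisfies a one-sided conservation law up to errors of order $D$. Since mass is finite, the defect in this law is summable, and the problem reduces to \eqref{eq:lattice}.

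It is essential that the errors are linear in $D$, because $\sqrt D$ need not be integrable. This is the purpose of Lemma~\ref{lem:flux}.

\subsection{The equations for the octaves}

\begin{lemma}\label{lem:supp}
If $u_0$ is carried by $[0,\ell]+\Z$ with $\ell\le1-\e$, then so is $u(t)$. In particular, $u_0(\Gamma)=0$ implies $E\equiv0$. In general,
\begin{equation}\label{eq:un}
\partial_tu_n=\cP[u_{n-1}]-\cL[u_n]+r_n,\qquad\sum_n\|r_n\|\le6E,
\end{equation}
and \eqref{hyp} implies that $u(t)(\Gamma)\to0$.
\end{lemma}

\begin{proof}
As observed in \cite{BNV2}, two interacting points of $[0,\ell]+\Z$ lie in the same component, and $x\oplus y$ lies in the next one. The mass outside this set therefore grows at most at a rate proportional to itself. This gives the first claim.

The remainders $r_n$ collect the pairs with $x\in\Gamma$ or $y\in\Gamma$. By \eqref{kappa}, these pairs have measure at most $3E$ with respect to $\kappa(x-y)u(\mathrm dx)u(\mathrm dy)$, which proves \eqref{eq:un}. Only the same pairs change $u|_\Gamma$. Under \eqref{hyp}, $u(t)|_\Gamma$ therefore converges in total variation to some $v$. Since $\iint\kappa(x-y)v(\mathrm dx)v(\mathrm dy)\le\liminf E=0$, we have $v=0$.
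\end{proof}

\begin{lemma}\label{lem:diss}
For every finite measure $v\ge0$ on $I$, the measure $w=\cP[v]-\cL[v]$ satisfies
\[
\la w,1\ra=\la w,2^{-x}\ra=0,\qquad\la w,4^{-x}\ra\le-cD[v],\qquad|\la w,\vphi\ra|\le C\|\vphi\|_{C^2}D[v].
\]
Consequently \eqref{hyp} implies $\int_0^\infty D(t)\de t<\infty$.
\end{lemma}

\begin{proof}
Let $\Phi(\xi):=\xi\vphi(\log_2\xi)$ for $\xi\in[1,2^{1-\e}]$. Symmetrizing as in \eqref{eq:sym}, we get
\[
\la w,\vphi\ra=\frac12\iint2^{-x}\kappa(x-y)\Bigl[2\Phi\Bigl(\frac{\xi+\eta}2\Bigr)-\Phi(\xi)-\Phi(\eta)\Bigr]v(\mathrm dx)v(\mathrm dy).
\]
The three special test functions correspond to $\Phi=\xi$, $1$ and $1/\xi$, and the estimates follow from Taylor's formula. By \eqref{eq:un}, the nonnegative quantity $\sum_n\la u_n,4^{-x}\ra$ has derivative at most $-cD+6E$.
\end{proof}

\subsection{The peaks of a measure}
Fix $h>0$ such that $\kappa\ge\frac12$ on $[-6h,6h]$. The \emph{cells} are the intervals $[ih,(i+1)h)$, $i\in\Z$, and a \emph{block} is a union of three consecutive cells.

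Let $v\ge0$ be a finite measure on $I$, and let $v_i$ be the mass of the $i$-th cell. We order the cells by mass, breaking ties by index. An index $d$ is \emph{dominant} if $v_d>0$ and its cell is the largest among those with $|i-d|\le4$. The blocks centred at dominant indices are the \emph{peaks} of $v$. Dominant indices differ by at least $5$. Hence different peaks are at distance at least $2h$, and a block meets at most one peak.

We list the peaks as $\Pi_1,\Pi_2,\dots$, with masses $m_1\ge m_2\ge\dots$ and barycentres $x_1,x_2,\dots$. We put $m_j=0$ beyond the end of the list. Let $\zeta$ be the mass outside all peaks. If $\Pi_j$ is centred at $d$, let $\zeta_j\le\zeta$ be the total mass of the four cells with indices $d\pm2$, $d\pm3$.

\begin{lemma}\label{lem:peaks}
With $D=D[v]$, we have
\begin{equation}\label{peaks1}
\zeta^2+\sum_jm_j\zeta_j\le CD,\qquad\iint_{\Pi_j\times\Pi_j}|x-y|\,v(\mathrm dx)v(\mathrm dy)\le Cm_j\sqrt D,
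\end{equation}
\begin{equation}\label{peaks2}
\Bigl\|v-\sum_jm_j\delta_{x_j}\Bigr\|_*\le C\sqrt D .
\end{equation}
The measure $\kappa(x-y)v(\mathrm dx)v(\mathrm dy)$ gives mass $m_j^2+O(D)$ to $\Pi_j\times\Pi_j$, and mass $O(D)$ to the complement of the union of these squares.
\end{lemma}

\begin{proof}
If $2\le|i-i'|\le5$, points of the two cells are at a distance between $h$ and $6h$. Thus $v_iv_{i'}\le2h^{-2}D$. As $m_j\le3v_d$, this gives $m_j\zeta_j\le CD$.

Let $i$ be the index of a cell outside the peaks with $v_i>0$, and let $i_1\ne i$ be the index of the largest cell with $|i_1-i|\le4$. If $|i_1-i|=1$, then $i_1$ is not dominant. There is then a larger cell within distance $4$ of $i_1$, and its index must be at distance exactly $5$ from $i$. In all cases $v_{i'}\ge v_i$ for some $i'$ with $2\le|i-i'|\le5$, so that $v_i^2\le CD$. Only a bounded number of cells meet $I$, and the first estimate follows.

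Since $\kappa\ge\frac12$ inside a peak, the integral of $(x-y)^2$ over $\Pi_j\times\Pi_j$ is at most $2D$. The Cauchy--Schwarz inequality gives the second estimate, and Jensen's inequality then gives \eqref{peaks2}. Symmetrization and \eqref{kappa} give the mass of $\Pi_j\times\Pi_j$.

Finally, pairs with $|x-y|>h$ contribute at most $h^{-2}D$. The other pairs outside the squares contribute at most $C(\zeta^2+\sum_jm_j\zeta_j)$.
\end{proof}

\subsection{Approximate fluxes}
The masses $m_j$ depend discontinuously on $v$, so we replace them by Lipschitz quantities. Let $k_0$ be the number of cells which meet $I$. For $1\le k\le k_0$, let $\mathcal A_k$ be the finite family of unions of $k$ blocks meeting $I$, with repetitions allowed. Set $S^0:=0$ and
\[
S^k[v]:=\max_{A\in\mathcal A_k}v(A),\qquad a^k[v]:=S^k[v]-S^{k-1}[v]\ge0 .
\]
Note that $S^{k_0}[v]=v(I)$.

\begin{lemma}\label{lem:flux}
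Let $D=D[v]$ and $1\le k\le k_0$. Then
\begin{equation}\label{flux1}
|a^k-m_k|\le C\sqrt D,\qquad|(a^k)^2-m_k^2|\le CD .
\end{equation}
Moreover, for every $A'\in\mathcal A_k$, and every $A\in\mathcal A_k$ with $v(A)=S^k$,
\begin{equation}\label{flux2}
\cP[v](A')\le\sum_{j\le k}(a^j)^2+CD,\qquad\cL[v](A)\ge\sum_{j\le k}(a^j)^2-CD .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cJ$ be the set of indices of the peaks which meet the maximizer $A$. It has at most $k$ elements.

\smallskip\noindent\textit{Step 1: proof of \eqref{flux1}.}
The number $\sigma_k:=S^k-\sum_{j\le k}m_j$ lies in $[0,\zeta]$. We claim that $m_k\sigma_k\le CD$. If $m_k\le2\zeta$, this follows from \eqref{peaks1}. If $m_k>2\zeta$, the inequalities
\[
\sum_{j\le k}m_j\le v(A)\le\sum_{j\in\cJ}m_j+\zeta
\]
force $\#\cJ=k$, and $m_j\ge m_k-\zeta\ge m_k/2$ for all $j\in\cJ$. Each block of $A$ then meets a peak, so $\sigma_k\le\sum_{\cJ}\zeta_j\le CD/m_k$. This proves the claim.

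Now $a^k=m_k+\sigma_k-\sigma_{k-1}$, with $\sigma_0=0$, and the $m_k$ are nonincreasing. Hence \eqref{flux1} follows. It remains to prove \eqref{flux2} with $m_j$ in place of $a^j$.

\smallskip\noindent\textit{Step 2: the gain term.}
If $x,y\in\Pi_j$, then $(x\oplus y)-1\in\Pi_j$. As $A'$ meets at most $k$ peaks, the first inequality follows from Lemma~\ref{lem:peaks}.

\smallskip\noindent\textit{Step 3: the loss term.}
Let $j\in\cJ$, and replace every block of $A$ which meets $\Pi_j$ by $\Pi_j$ itself. This gains the mass $v(\Pi_j\setminus A)$ and loses at most $\zeta_j$. By maximality, $v(\Pi_j\setminus A)\le\zeta_j$. Lemma~\ref{lem:peaks} therefore gives
\[
\cL[v](A)\ge\sum_{j\in\cJ}\bigl(m_j^2-CD-Cm_j\zeta_j\bigr)\ge\sum_{j\in\cJ}m_j^2-CD .
\]
We must compare the last sum with $\sum_{j\le k}m_j^2$. Let $j_0$ be the smallest index not in $\cJ$. If $j_0>k$, the two sums agree. If $m_{j_0}\le\zeta$, the missing terms add up to at most $k\zeta^2\le CD$.

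Suppose then that $j_0\le k$ and $m_{j_0}>\zeta$. A block meeting no peak could be replaced by $\Pi_{j_0}$. Two blocks meeting the same peak $\Pi_j$ could be replaced by $\Pi_j$ and $\Pi_{j_0}$. Either change would increase $v(A)$, so $\#\cJ=k$. For $j\in\cJ$, replacing the block which meets $\Pi_j$ by $\Pi_{j_0}$ shows that $m_{j_0}\le m_j+\zeta_j$. Thus $m_{j_0}^2\le m_j^2+CD$, and
\[
\sum_{j\le k}m_j^2\le\sum_{j<j_0}m_j^2+(k-j_0+1)m_{j_0}^2\le\sum_{j\in\cJ}m_j^2+CD .\qedhere
\]
\end{proof}

\section{The lattice equation}\label{sect:lattice}

Let $A_n:=0$ for $n\le0$ and $A_n:=\frac12+(\frac14+A_{n-1}^2)^{1/2}$ for $n\ge1$. Then $w_n(t):=A_n/t$ solves \eqref{eq:lattice}, and $A_{n+1}-A_n=\frac12+O(1/n)$ as $n\to\infty$.

Suppose that $g\in C^2(\R)$ and that $g'$ has compact support in $(0,\infty)$. We write $g_n(t):=g(2A_n/\sqrt t)$. For large $t$, Taylor's formula gives
\begin{equation}\label{gn}
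g_{n+1}-g_n=t^{-1/2}g'(2A_n/\sqrt t)+O(t^{-1}),\qquad\partial_tg_n=-w_n(g_{n+1}-g_n)+O(t^{-3/2}),
\end{equation}
and both left-hand sides vanish unless $n$ is comparable to $\sqrt t$.

\begin{proposition}\label{prop:lattice}
Let $a_n\ge0$ be locally absolutely continuous functions on $[0,\infty)$ such that $\sum_na_n(t)$ is bounded and
\[
a_n'=a_{n-1}^2-a_n^2+e_n,\qquad\int_0^\infty\sum_n|e_n|\de t<\infty .
\]
Then $\sum_na_n(t)$ has a limit $M_\infty$, and
\begin{equation}\label{lattice1}
\sum_n|a_n(t)-N_{M_\infty}(t,n)|\to0\qquad\text{as }t\to\infty .
\end{equation}
Moreover, for all $0<z_1<z_2$,
\begin{equation}\label{lattice2}
\int_1^\infty t^{-1/2}\sum_{z_1\le n/\sqrt t\le z_2}a_n|a_n-w_n|\de t<\infty .
\end{equation}
\end{proposition}

For $e=0$, the limit \eqref{lattice1} is due to \cite{HNV}. Appendix~\ref{sect:appendix} gives a direct proof of the whole proposition.

\section{Proof of the main result}\label{sect:proof}

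Throughout this section $u$ satisfies \eqref{hyp}.

\subsection{The ordered masses}
Write $S_n^k(t):=S^k[u_n(t)]$ and $a_n^k(t):=a^k[u_n(t)]$, and put $\Phi_n^k:=\sum_{j\le k}(a_n^j)^2$. The function $S_n^k$ is the maximum of finitely many $C^1$ functions. It is therefore locally Lipschitz, and at almost every time its derivative is that of $u_n(A)$ for a maximizer $A$. By \eqref{eq:un} and \eqref{flux2},
\[
e_n^k:=\ddt S_n^k-\Phi^k_{n-1}+\Phi^k_n\le C(D_{n-1}+D_n)+\|r_n\| .
\]
By Lemma~\ref{lem:diss}, the positive part of $e^k_n$ is summable over $n\in\Z$ and $t>0$. On the other hand, $\sum_n|e_n^k(t)|\le C$, and the fluxes cancel when summed over $n$. Hence
\[
\int_0^T\sum_ne_n^k\de t=\sum_nS_n^k(T)-\sum_nS_n^k(0)\ge-M\qquad\text{for all }T>0 .
\]
The negative part is thus summable too. Subtracting the equations for $k$ and $k-1$, with $e^0_n:=0$, we find
\[
\ddt a_n^k=(a^k_{n-1})^2-(a^k_n)^2+e_n^k-e_n^{k-1}.
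\]
Proposition~\ref{prop:lattice} now gives numbers $M_k\ge0$ such that
\begin{equation}\label{masses}
\sum_n|a_n^k(t)-N_{M_k}(t,n)|\to0,\qquad1\le k\le k_0 .
\end{equation}
Their sum is $M$, because $\sum_ka_n^k=u_n(I)$ and $u(t)(\Gamma)\to0$.

\subsection{Concentration in peaks}
We now turn the integrability of $D$ into a statement about every large time. For $s\ge t$ put
\[
R_n(t,s):=\|\kappa\|_\infty\int_t^su(t')\bigl((n-1,n+3)\bigr)\de t',\qquad\text{so that}\quad\sum_nR_n(t,s)\le C(s-t).
\]
This number bounds $\int_t^sR$ on the octaves $n$ and $n+1$. By \eqref{duhamel}, $u_n(s)\ge e^{-R_n(t,s)}u_n(t)$. By \eqref{masses}, $u_n(t)(I)\le Ct^{-1/2}$ up to errors whose sum tends to zero. As $u(s)$ and $u(t)$ have the same mass,
\begin{equation}\label{slow}
\|u(s)-u(t)\|\le2u(t)(\Gamma)+2\sum_nu_n(t)(I)\min\{1,R_n(t,s)\}\le o(1)+C\frac{s-t}{\sqrt t}.
\end{equation}

Let $\beta(t):=(\int_t^\infty D)^{1/2}+1/t$, which tends to zero. There is $s=s(t)\in[t,t+\beta(t)\sqrt t]$ with $\sqrt t\,D(s)\le\beta(t)$. By the Cauchy--Schwarz inequality,
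\begin{equation}\label{goodtime}
\sum_{0\le n\le3\sqrt{Mt}}\sqrt{D_n(s)}\le C\sqrt{\beta(t)}\to0 .
\end{equation}
The other octaves carry mass $o(1)$.

Let $m_{j,n}$ and $x_{j,n}$ be the masses and barycentres of the peaks of $u_n(s)$, with $x_{j,n}:=0$ if $m_{j,n}=0$. From \eqref{flux1}, \eqref{masses}, \eqref{goodtime} and $s/t\to1$ we obtain
\begin{equation}\label{masses2}
\sum_n|m_{j,n}-N_{M_j}(t,n)|\to0 .
\end{equation}
In particular the $M_j$ are nonincreasing. We let $J$ be the number of positive ones. Using also \eqref{peaks2} and \eqref{slow}, we get
\begin{equation}\label{conc}
\sum_n\Bigl\|u_n(t)-\sum_{j\le J}N_{M_j}(t,n)\,\delta_{x_{j,n}}\Bigr\|_*\to0 .
\end{equation}

It remains to separate the points. Fix a small $z_0>0$. We say that a limit holds for \emph{typical} $n$ if it holds uniformly for $z_0\sqrt t\le n\le2\sqrt{M_1t}$, outside a set of $o(\sqrt t)$ indices. By \eqref{masses}, the octaves which are left out carry mass at most $Cz_0^2+o(1)$. By Markov's inequality, if $\sum_n|c_n(t)|\to0$, then $\sqrt t\,c_n(t)\to0$ for typical $n$. We apply this to \eqref{slow} at $s=s(t)$, and to \eqref{goodtime}, \eqref{masses2} and \eqref{conc}.

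Take any sequence of times $t\to\infty$ and of typical indices $n$. Along a subsequence, $n/\sqrt t\to z\ge z_0$, the number $k=\#\{j:n\le2\sqrt{M_jt}\}$ is constant, and $x_{j,n}\to x_j$ for $j\le k$. These limits are distinct, since different peaks are at distance at least $2h$. The measures $\sqrt t\,u_n(s)$ converge weakly to
\begin{equation}\label{limitv}
v=\frac z2\sum_{j\le k}\delta_{x_j},
\end{equation}
and $D[v]=\lim tD_n(s)=0$. By \eqref{kernel2}, the points $x_j\in I$ have mutual distances at least $\e$. The value $k=J$ occurs when $z_0$ is small. Hence $(J-1)\e\le1-\e$, that is, $J\le1/\e$.

For each $n$, replace the points $x_{j,n}$ which carry positive mass in \eqref{conc} by a nearest configuration in $I$ with mutual distances at least $\e$. We have just shown that this moves them by $o(1)$ for typical $n$. As $z_0$ is arbitrary, \eqref{conc} remains true. Translating the new points by $n$ defines $X_n(t)$ and proves (i).

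\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $t':=t+\sqrt t$ and $\Lambda>1$. For all but $C\sqrt t/\Lambda$ indices we have $R_n(t,t')\le\Lambda$. For these indices $u_n\ge e^{-\Lambda}u_n(t)$ on $[t,t']$, and \eqref{duhamel} gives
\begin{equation}\label{lower}
\sqrt t\,u_{n+1}(t')\ge e^{-3\Lambda}\Bigl(\sqrt t\,u_{n+1}(t)+\cP\bigl[\sqrt t\,u_n(t)\bigr]\Bigr).
\end{equation}
Use \eqref{conc} at the times $t$ and $t'$, and take a sequence of typical indices which satisfy \eqref{lower}. Along a subsequence, the measures $\sqrt t\,u_n(t)$, $\sqrt t\,u_{n+1}(t)$ and $\sqrt t\,u_{n+1}(t')$ have limits $v$, $v^+$ and $v'$ of the form \eqref{limitv}. They have the same $z$. They also have the same number $k$ of atoms, once we discard a bounded number of indices near the points $2\sqrt{M_jt}$.

Since $\cP[v]=\frac z2v$, \eqref{lower} shows that the support of $v'$ contains the supports of $v$ and $v^+$. Hence $v=v^+$. Therefore $\sqrt t\,\|u_{n+1}(t)-u_n(t)\|_*\to0$ uniformly over these indices, and
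\[
\limsup_{t\to\infty}\sum_n\|u_{n+1}(t)-u_n(t)\|_*\le C(z_0^2+1/\Lambda).
\]
We conclude by letting $z_0\to0$ and $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
The first marginals converge to the stated limit by \eqref{masses}. It therefore suffices to show that $\sum_ng_n(t)\la u_n(t),\vphi\ra$ converges for $g\in C^2_{\mathrm c}(0,\infty)$ and $\vphi\in C^2(I)$. Here constants may depend on $g$ and $\vphi$. By \eqref{eq:un}, Lemma~\ref{lem:diss} and \eqref{gn}, the derivative of this sum is
\[
\sum_n(g_{n+1}-g_n)\bigl\la\cL[u_n]-w_nu_n,\vphi\bigr\ra+O\bigl(D+E+t^{-3/2}\bigr).
\]
Lemma~\ref{lem:peaks} and \eqref{kappa} show that $\cL[v]$ differs from $\sum_jm_jv|_{\Pi_j}$ by at most $Cv(I)\sqrt{D[v]}+CD[v]$ in total variation. Together with \eqref{peaks1} and \eqref{flux1}, this gives
\[
\bigl\|\cL[u_n]-w_nu_n\bigr\|\le\sum_ja_n^j|a_n^j-w_n|+C\bigl(u_n(I)+w_n\bigr)\sqrt{D_n}+CD_n .
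\]
We multiply by $t^{-1/2}$ and sum over the indices $n$ comparable to $\sqrt t$. The first term is integrable in time by \eqref{lattice2}, and the last one by Lemma~\ref{lem:diss}. For the middle term we use
\[
t^{-1/2}\bigl(u_n(I)+w_n\bigr)\sqrt{D_n}\le D_n+\frac Ct\Bigl(w_n^2+\sum_j\bigl(a_n^jw_n+a_n^j|a_n^j-w_n|\bigr)\Bigr).
\]
Since $w_n=O(t^{-1/2})$ on these indices, the terms not yet treated add up to $O(t^{-3/2})$. The derivative is thus integrable at infinity, which completes the proof.
\end{proof}

\section{Data without a gap}\label{sect:open}

We prove Theorem~\ref{thm:open}, so $\e\le1/3$ from now on in this section. The idea is to place a small amount of mass on both sides of the future gap, spread over all small sizes. This mass keeps arriving from the left, and it absorbs the clusters in the gap faster than they can merge with one another.

\subsection{A lower bound on the collision rate}
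Let $\omega_n:=\frac\e{20}\min\{1,2^{\alpha n}\}$, and define
\[
H_n^-:=[n-\omega_n,\,n],\qquad H_n^+:=[n+\tfrac95\e,\ n+\tfrac95\e+\omega_n],\qquad H:=\bigcup_n(H_n^-\cup H_n^+).
\]
Different intervals in this family do not interact. If $x,y\in H_n^\pm$, then $x\oplus y\in H^\pm_{n+1}$.

\begin{lemma}\label{lem:guard}
There is $\alpha\ge2$, depending only on $K$, such that the following holds. Assume that
\begin{equation}\label{guard0}
u_0(H_n^\pm)\ge\frac{c_0}{1+n^2}\quad\text{for all }n\le0,\qquad u_0(\R)+\int_{\R\setminus H}2^{-\alpha x}\,u_0(\mathrm dx)\le B .
\end{equation}
Then there is $T_0=T_0(K,c_0,B)$ such that $u(T)(H_n^\pm)\ge T^{-9/10}$ whenever $T\ge T_0$ and $|n|\le L:=\lceil\frac3\alpha\log_2T\rceil+1$.
\end{lemma}

\begin{proof}
Fix a large $T$. Constants may depend on $K$, $\alpha$, $c_0$ and $B$. Note that $2^{-\alpha L}\le T^{-3}$ and $2^L\le4T^{3/\alpha}$.

\smallskip\noindent\textit{Step 1: clusters outside $H$.}
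Let $\chi$ be the indicator function of $(-\infty,X]\setminus H$, and let $\cN_X(t):=\la u(t),2^{-x}\chi\ra$ be the number of clusters in this set. For interacting points we have $\chi(x\oplus y)\le\max\{\chi(x),\chi(y)\}$. So $2^{-x}\chi$ is admissible, and \eqref{eq:sym} gives
\begin{equation}\label{number}
\cN_X'\le-\frac12\iint2^{-x}\kappa(x-y)\chi(x)\chi(y)\,u(\mathrm dx)u(\mathrm dy).
\end{equation}
In particular $\cN_X(t)\le\cN_X(0)\le B2^{(\alpha-1)X}$. Hence $\cN_{-L}\le1/T$, and
\begin{equation}\label{junk1}
u(t)\bigl((-\infty,2-L]\setminus H\bigr)\le CT^{-3}\qquad\text{for all }t\ge0 .
\end{equation}

Now take $X=L+2$. The mass $m$ of $(-L,X]\setminus H$ is at least $2^{-L}(\cN_X-1/T)$. Dividing $(-L,X]$ into cells and using the Cauchy--Schwarz inequality in \eqref{number}, we obtain
\[
\cN_X'\le-c\,2^{-L}m^2/L\le-c\,16^{-L}(\cN_X-1/T)_+^2 .
\]
Thus $\cN_X\le C16^L/T$ for $t\ge T/2$, and
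\begin{equation}\label{junk2}
u(t)\bigl((-\infty,L+2]\setminus H\bigr)\le C32^L/T\qquad\text{for }t\ge T/2 .
\end{equation}

\smallskip\noindent\textit{Step 2: the octaves $n\le-L$.}
Fix a sign and let $b_n(t):=u(t)(H_n^\pm)$. For $n\le-L$ we have $\omega_n\le T^{-3}$, so \eqref{kappa} and \eqref{junk1} give
\[
b_n'\ge b_{n-1}^2-b_n^2-CT^{-3}.
\]
Put $N:=\lfloor T^{2/5}\rfloor$ and $\beta:=c_0/(1+N^2)$, and consider
\[
\underline b_n(t):=\beta\Bigl(1-\frac t{2T}\Bigr)\frac{n+N}N,\qquad-N\le n\le-L,\quad0\le t\le T .
\]
Then $\underline b_{-N}=0$ and $\underline b_n(0)\le b_n(0)$. For $n>-N$,
\[
\underline b_{n-1}^2-\underline b_n^2-\underline b_n'\ge\beta\,\frac{n+N}N\Bigl(\frac1{2T}-\frac{2\beta}N\Bigr)\ge cT^{-11/5}\ge CT^{-3}.
\]
Induction on $n$ and comparison for scalar equations yield $b_n\ge\underline b_n$. In particular $b_{-L}\ge\beta/4$ on $[0,T]$.

\smallskip\noindent\textit{Step 3: the octaves $-L<n\le L$.}
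By \eqref{junk2}, on $[T/2,T]$ we have
\[
b_n'\ge c_1b_{n-1}^2-C_1b_n^2-\sigma b_n,\qquad\sigma:=C32^L/T,
\]
where $c_1$ and $C_1$ depend only on $K$. Choose $\lambda\in(0,1)$ with $C_1\lambda^2+2\lambda\le c_1$. Suppose that $b_{n-1}\ge b\ge\sigma$ on $[t_1,T]$, where $t_1\ge T/2$. Then $b_n'\ge\lambda b^2$ whenever $b_n\le\lambda b$, and so $b_n\ge\lambda b$ on $[t_1+1/b,T]$.

We now fix $\alpha:=60\log_2\max\{32,\lambda^{-2}\}$, so that $32^L+\lambda^{-2L}\le CT^{1/20}$. We iterate the last implication $2L$ times, starting from $b=\beta/4$ and $t_1=T/2$. For large $T$, all the lower bounds are at least
\[
\lambda^{2L}\beta/4\ge cT^{-17/20}\ge T^{-9/10}\ge\sigma .
\]
The total waiting time is at most $CLT^{17/20}\le T/2$. This proves the lemma.
\end{proof}

\subsection{Formation of the gap}

\begin{proposition}\label{prop:gap}
Let $\alpha$ be as in Lemma~\ref{lem:guard}, and assume \eqref{guard0}. There is $\delta_0=\delta_0(K,c_0,B)>0$ such that, if
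\begin{equation}\label{smallgap}
\int_{(0,\frac95\e)+\Z}2^{\alpha|x|}\,u_0(\mathrm dx)\le\delta_0,
\end{equation}
then \eqref{hyp} holds with $\Gamma=(\frac25\e,\frac75\e)+\Z$.
\end{proposition}

\begin{proof}
\textit{Step 1: geometry.}
We use intervals which shrink slightly from one octave to the next. Let $\gamma_n:=\frac\e{80}\sum_{i<n}(1+i^2)^{-1}$, so that $0<\gamma_n<\e/20$, and set
\[
G_n:=(n+\gamma_n,\ n+\tfrac95\e-\gamma_n),\qquad G_n':=G_{n+1}-1\subset G_n .
\]
Let $G$ and $G'$ be the unions of these intervals, and put $d(x):=\operatorname{dist}(x,\R\setminus G)$. Each $G_n'$ has length at least $1.7\e$, and different $G_n$ do not interact. Note that $d(x\oplus y)>0$ exactly when $(x\oplus y)-1\in G'$. For interacting $x,y$ there are three cases.
\begin{itemize}
\item[(a)] If $x,y\notin G'$, then $d(x\oplus y)=0$.
\item[(b)] If $x\in G_n'$ and $y\notin G'$, then $d(x\oplus y)\le0.8\,d(x)$. Indeed, let $s<\e$ be the distance from $x$ to the endpoint of $G_n'$ which lies between $x$ and $y$. By \eqref{midpoint} and $\e\le1/3$, we have $d(x\oplus y)\le0.53s$. On the other hand, $d(x)\ge\min\{s,1.7\e-s\}\ge0.7s$.
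\item[(c)] If $x,y\in G_n'$, then $d(x)$ and $d(y)$ exceed $\gamma_{n+1}-\gamma_n\ge c(1+y^2)^{-1}$.
\end{itemize}
In case (c) we also have $d(x\oplus y)\le3\max\{d(x),d(y)\}$. Indeed, either this maximum is at least $0.3\e$, or both points lie near the same endpoint.

\smallskip\noindent\textit{Step 2: a weighted estimate.}
Choose an integer $\nu$ with $3\cdot4^\alpha\,(0.8)^\nu\le\frac12$, and define
\[
\psi:=d^\nu,\qquad W(t,x):=(1+t)^2+2^{\alpha|x|},\qquad V(t):=\la u(t),\psi W(t,\cdot)\ra .
\]
For interacting points, $W(t,x\oplus y)\le4^\alpha W(t,x)$. By Step~1, the functions $\psi$ and $2^{\alpha|x|}\psi$ are admissible. Also $V(0)\le2\delta_0$.

The loss term in \eqref{eq:u} contributes $-\la u,R\psi W\ra$ to $V'$. By \eqref{kappa} and the choice of $\nu$, the gain from the pairs (b), taken in both orders, is at most $\frac12\la u,R\psi W\ra$. For the pairs (c), we have $\psi(x\oplus y)\le C(1+y^2)^{2\nu}\psi(x)\psi(y)$ and
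\[
(1+y^2)^{2\nu}\le CW(t,y)^{1/4}\le C(1+t)^{-3/2}W(t,y).
\]
Their gain is thus at most $C(1+t)^{-3/2}V^2$. Altogether,
\begin{equation}\label{V1}
V'\le2(1+t)\la u,\psi\ra-\tfrac12\la u,R\psi W\ra+C(1+t)^{-3/2}V^2 .
\end{equation}

Every $x\in G_n$ is within distance $0.95\e$ of all points of $H_n^-$, or of all points of $H_n^+$. If $t\ge T_0$ and $2^{\alpha|x|}\le t^3$, Lemma~\ref{lem:guard} therefore gives $R(t,x)\ge ct^{-9/10}$. After enlarging $T_0$, this implies $2(1+t)\le\frac14RW$ at these points. If instead $t\le T_0$ or $2^{\alpha|x|}\ge t^3$, then $2(1+t)\le C(1+t)^{-3/2}W$. So \eqref{V1} becomes
\[
V'+\tfrac14\la u,R\psi W\ra\le C(1+t)^{-3/2}(V+V^2),\qquad C=C(K,c_0,B).
\]
If $\delta_0$ is small, Gr\"onwall's lemma gives $V\le1$ for all times, and then $\int_0^\infty\la u,R\psi W\ra\de t<\infty$. Since $\psi W\ge(0.35\e)^\nu$ on $\Gamma$, \eqref{hyp} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
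Averaging over translations shows that some translate of $(0,\frac95\e)+\Z$ has $u_*$-measure at most $\frac95\e M$. We may assume that it is this set itself. We obtain $\bar u_0$ from $u_*$ in three steps. We remove the mass in this set. We remove at most $\e M/10$ more, to make the support compact. Finally we add a density of mass $2c_0/(1+n^2)$ in each $H_n^\pm$ with $n\le0$, where $c_0$ is so small that the added mass is at most $\e M/10$. Then $\|\bar u_0-u_*\|\le2\e M$.

For small $\delta$, all data in \eqref{nbhd} satisfy \eqref{guard0} with the same $c_0$ and $B$. If also $\delta\le\delta_0$, they satisfy \eqref{smallgap}, and Proposition~\ref{prop:gap} applies. For the last assertion, approximate the density of $\bar u_0$ in the weighted norm by a smooth nonnegative one, using a partition of unity, and add a small Gaussian.
\end{proof}

\section{The positions of the peaks}\label{sect:profile}

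\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Constants may now depend on $\ell$. By Lemma~\ref{lem:supp}, all the $u_n(t)$ are carried by $[0,\ell]$, and $r_n=0$. The limits \eqref{limitv} are carried by $[0,\ell]$ as well, so $J=1$.

\smallskip\noindent\textit{Step 1: the moment equations.}
Let $a_n:=u_n(I)$ and $p_n:=\la u_n,2^{-x}\ra/a_n\in[2^{-\ell},1]$. For $t>0$, the indices with $a_n(t)>0$ form either $\Z$ or a fixed half-line, and we ignore the others. By Lemma~\ref{lem:diss},
\[
a_n'=F_{n-1}-F_n,\qquad(a_np_n)'=\tilde F_{n-1}-\tilde F_n,
\]
where $F_n:=\la\cL[u_n],1\ra$ and $\tilde F_n:=\la\cL[u_n],2^{-x}\ra$. By \eqref{kernel1},
\[
2^{-x}\kappa(x-y)=\tfrac12(2^{-x}+2^{-y})+O\bigl((x-y)^2\bigr).
\]
Since $\kappa\ge c$ on $[-\ell,\ell]$, this and \eqref{kappa} give
\begin{equation}\label{Fn}
|F_n-a_n^2|+|\tilde F_n-p_nF_n|\le CD_n,\qquad F_n\le Ca_n^2 .
\end{equation}

We use the mass as a coordinate. Let $\mu_n(t):=\sum_{i\le n}a_i(t)$, and put $p(t,\mu):=p_n(t)$ for $\mu_{n-1}(t)<\mu\le\mu_n(t)$. Norms of functions of $\mu$ are taken on $(0,M)$.

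\smallskip\noindent\textit{Step 2: integral estimates.}
Set $s_0:=\sup_na_n(0)$ and
\[
\Delta(T):=\int_0^TD\de t,\qquad\tilde\Delta(T):=\int_0^T\sum_nF_n(p_{n+1}-p_n)^2\de t,\qquad\Theta(T):=\|p(0)\|_2^2-\|p(T)\|_2^2 .
\]
Summation by parts gives
\[
\ddt\sum_na_np_n^2=\sum_n\bigl[2(p_{n+1}-p_n)(\tilde F_n-p_nF_n)-F_n(p_{n+1}-p_n)^2\bigr].
\]
Hence
\begin{equation}\label{Dtilde}
\tilde\Delta\le\Theta+C\Delta\le C .
\end{equation}
Comparing with the constant solution $s_0$ by means of \eqref{kato}, we get $\sup_na_n(t)\le s_0+C\Delta(t)$.

Next we use a lattice form of the classical quartic interaction estimate for the Burgers equation (see, e.g., \cite{SS19}). Let $U_n:=\sum_{i\ge n}a_i$, so that $U_n'=F_{n-1}$. From \eqref{Fn} and the inequality $2a_n(a_{n-1}^2-a_n^2)\le\frac43(a_{n-1}^3-a_n^3)$ we obtain
\[
\ddt\sum_na_n^2U_n\le-\frac43\sum_na_n^4+\sum_na_n^2a_{n-1}^2+CD\sup_na_n\le-\frac13\sum_na_n^4+CD\sup_na_n .
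\]
Therefore $\int_0^T\sum_na_n^4\de t\le C(s_0+\Delta(T)^2)$.

Finally let $Y(t,\mu):=\int_0^\mu p(t,\mu')\de\mu'$. For fixed $\mu\in(0,M)$ this function is locally Lipschitz in $t>0$. On $(\mu_{n-1},\mu_n)$ its time derivative is affine in $\mu$, with end values $p_nF_{n-1}-\tilde F_{n-1}$ and $p_nF_n-\tilde F_n$. Thus
\[
\|\partial_tY\|_1\le CD\sup_na_n+\sum_na_{n+1}F_n|p_{n+1}-p_n| .
\]
The Cauchy--Schwarz inequality and the preceding bounds give
\begin{equation}\label{Y}
\int_0^T\|\partial_tY\|_1\de t\le C(s_0+\Delta)\Delta+C(s_0+\Delta^2)^{1/2}\tilde\Delta^{1/2}.
\end{equation}

\smallskip\noindent\textit{Step 3: convergence.}
By \eqref{Y}, $Y(t)$ converges in $L^1$. So $p(t)$ converges weakly to some $p_\infty$. To see that the convergence is strong, fix $T>0$ and $n_0$. For $t\ge T$ solve
\[
(a_n\tilde p_n)'=F_{n-1}\tilde p_{n-1}-F_n\tilde p_n,\qquad\tilde p_n(T)=p_n(T)\mathbf 1_{\{|n|\le n_0\}},
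\]
with $\tilde p_n\equiv0$ for $n<-n_0$. Equivalently, $\tilde p_n'=(F_{n-1}/a_n)(\tilde p_{n-1}-\tilde p_n)$. This is an upwind scheme, so $\sum_n|\tilde p_{n+1}-\tilde p_n|$ does not increase. By \eqref{Fn},
\[
\sum_na_n|p_n-\tilde p_n|(t)\le\sum_{|n|>n_0}a_n(T)+C\int_T^\infty D\qquad\text{for all }t\ge T .
\]
The right-hand side can be made arbitrarily small. So for large $t$ the functions $p(t)$ stay arbitrarily close in $L^1$ to a bounded subset of $BV$, which is compact in $L^1$. Hence $p(t)\to p_\infty$ in $L^1$.

Set $\rho_n(t):=-\log_2p_n(t)$, with $\rho_n:=0$ for the ignored indices. Testing \eqref{conc} with $1$ and $2^{-x}$ shows that it remains true with $\rho_n(t)$ in place of $x_{1,n}$. Moreover $\sum_n|a_n-N_M(t,n)|\to0$, so $\mu_{\lceil z\sqrt t\rceil}(t)\to z^2/4$ uniformly on $[0,2\sqrt M]$. Approximating $p_\infty$ in $L^1$ by continuous functions, we find that $\rho_{\lceil z\sqrt t\rceil}(t)$ converges in $L^1(z\de z)$ to
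\[
\rho(z):=-\log_2p_\infty(z^2/4).
\]
As these functions are bounded, they also converge in $L^1(0,2\sqrt M)$.

\smallskip\noindent\textit{Step 4: density of the profiles.}
It suffices to approximate an arbitrary Lipschitz function $p_*:[0,M]\to[2^{-\ell},1]$ by limits $p_\infty$. Constants may now depend on $p_*$. For a large integer $N$ take
\[
u_0:=\frac MN\sum_{n=1}^N\delta_{n-\log_2p_*(nM/N)},
\]
so that $s_0=M/N$ and $\|p(0)-p_*\|_\infty\le Cs_0$. By Jensen's inequality, $\sum_n\la u_n,4^{-x}\ra\ge\|p\|_2^2$, with equality at $t=0$. Lemma~\ref{lem:diss} then gives $c\Delta\le\Theta$, and \eqref{Dtilde} gives $\tilde\Delta\le C\Theta$.

The value $Y(t,M)$ is conserved. An integration by parts and \eqref{Y} therefore yield
\begin{align*}
\|p(T)-p_*\|_2^2+\Theta(T)&=\|p(0)-p_*\|_2^2+2\int_0^Mp_*'\,\bigl(Y(T)-Y(0)\bigr)\de\mu\\
&\le Cs_0^{1/2}+C\Theta(T)^{3/2}.
\end{align*}
The function $\Theta$ is continuous and nonnegative, and $\Theta(0)=0$. For small $s_0$, a continuity argument gives $\Theta(T)\le2Cs_0^{1/2}$ for all $T$. Hence $\|p_\infty-p_*\|_2^2\le Cs_0^{1/2}$, which tends to zero as $N\to\infty$.
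\end{proof}

\appendix
\section{Proof of the result for the lattice equation}\label{sect:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
For every nonnegative solution $b$ of \eqref{eq:lattice} we have the usual inequality for monotone schemes \cite{CM80},
\begin{equation}\label{kato}
\ddt(a_n-b_n)_\pm\le(a_{n-1}^2-b_{n-1}^2)_\pm-(a_n^2-b_n^2)_\pm+|e_n|\qquad\text{for a.e.\ }t .
\end{equation}

\smallskip\noindent\textit{Step 1: reduction to exact solutions.}
The limit $M_\infty$ exists because $e$ is summable. By \eqref{kato}, for $t\ge T$,
\[
\sum_n|a_n-b_n|(t)\le\sum_n|a_n-b_n|(T)+\int_T^\infty\sum_n|e_n| .
\]
The right-hand side is as small as we wish if $T$ is large and $b(T)$ is a finitely supported approximation of $a(T)$. Fixed shifts in $t$ and $n$ do not affect \eqref{lattice1}, and $\sum_n|N_m(t,n)-N_{m'}(t,n)|\to|m-m'|$. So it is enough to prove \eqref{lattice1} for an exact solution $b$ of mass $m>0$, with $b(0)$ supported in $\{1,\dots,n_0\}$.

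\smallskip\noindent\textit{Step 2: two barriers.}
Induction on $n$ gives $b_n(t)\le A_n/t$. The tails $U_n:=\sum_{i>n}b_i$ solve $U_n'=(U_{n-1}-U_n)_+^2$, with $U_0=m$. For $\beta>0$ put
\[
\Psi(s):=\beta\log_2(1+2^{s/\beta}),\qquad\bar U_n(t):=\Psi\bigl(m-\beta(n-n_0)+\beta^2t\bigr).
\]
The function $\Psi$ is convex, $\Psi(s)\ge s_+$, and $\Psi'(s)=(1+2^{-s/\beta})^{-1}\ge\Psi'(s+\beta)^2$. Hence $\bar U_n'\ge(\bar U_{n-1}-\bar U_n)_+^2$. Also $\bar U_0\ge m$ and $\bar U_n(0)\ge U_n(0)$, so induction gives $U_n\le\bar U_n$.

For a given time $t$, choose $\beta=\sqrt{m/t}$. Then $U_n(t)\le\Psi(0)=\sqrt{m/t}$ for $n\ge n_0+2\sqrt{mt}$. Since $A_n/n\to\frac12$, the two barriers show that $\sum_n(b_n(t)-N_m(t,n))_+\to0$. As $\sum_nb_n=m$ and $\sum_nN_m(t,n)\to m$, \eqref{lattice1} follows.

\smallskip\noindent\textit{Step 3: proof of \eqref{lattice2}.}
Take $g$ as in \eqref{gn}, nondecreasing from $0$ to $1$, with $g'>0$ on $[z_1,z_2]$. Let $q_n:=g_{n+1}-g_n\ge0$ and $\mathcal E(t):=t^{-3/2}+\sum_n|e_n|$. Summation by parts and \eqref{gn} give, for large $t$,
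\[
\ddt\sum_na_ng_n\le\sum_nq_n\,a_n(a_n-w_n)+C\mathcal E .
\]
Similarly, \eqref{kato} with $b=w$ gives
\begin{align*}
\ddt\sum_n(a_n-w_n)_+(1-g_n)&\le-\sum_nq_n\bigl[(a_n^2-w_n^2)_+-w_n(a_n-w_n)_+\bigr]+C\mathcal E\\
&=-\sum_nq_n\,a_n(a_n-w_n)_++C\mathcal E .
\end{align*}
Add twice the second inequality to the first. The result says that a nonnegative function has derivative at most $-\sum_nq_na_n|a_n-w_n|+C\mathcal E$. For large $t$ we have $q_n\ge ct^{-1/2}$ when $z_1\le n/\sqrt t\le z_2$, and $\mathcal E$ is integrable at infinity. This proves \eqref{lattice2}.
\end{proof}

\end{document}
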